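\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Lip}{\mathrm{Lip}_D}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Energy-transport equations with electric field]{Large-data existence for
degenerate energy-transport equations with self-consistent electric field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The energy-transport equations for semiconductors, coupled to the Poisson equation,
are studied with the degenerate transport coefficients that come from kinetic
theory. The Chen and Lyumkis models are included. Global-in-time weak solutions and
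weak steady states are constructed in up to three space dimensions under mixed
boundary conditions, with no restriction on the size of the initial data, the
applied voltage, or the doping. In one case, the transient three-dimensional Chen
model with strong doping, the energy equation is obtained as a balance of total
energy, and a regularity condition on the domain is needed. The proof uses
homogeneous entropies that contain powers of the quotient of the two densities.
Their production is indefinite in the presence of a field, and coercivity is
restored by means of the Poisson equation.
\end{abstract}

\maketitle


\section{Introduction}

This paper is concerned with the solvability, for large data, of the
energy-transport system
\begin{equation}\label{1.eq}
  \pa_t n=\diver J,\quad
  \pa_t(n\theta)=\diver S-\tfrac23J\cdot\na V+R,\quad
  \lambda^2\Delta V=n-N(x)\quad\mbox{in }\Omega,\ t>0,
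\end{equation}
for the electron density $n$, the electron temperature $\theta$, and the electric
potential $V$ in a semiconductor. Here $\lambda>0$ is the scaled Debye length and
$N$ is the doping profile. The fluxes and the relaxation term are
\begin{equation}\label{1.flux}
  J=\na(n\theta^m)-n\theta^{m-1}\na V,\quad
  S=\kappa\big(\na(n\theta^{m+1})-n\theta^m\na V\big),\quad
  R=\frac{n(1-\theta)}{\tau(\theta)},
\end{equation}
where $0\le m\le1$ and $\kappa=1+\frac23m$. The boundary consists of Ohmic contacts
$\Gamma_D$ and an insulating part $\Gamma_N=\pa\Omega\setminus\Gamma_D$:
\begin{equation}\label{1.bc}
  n=n_D,\ \theta=1,\ V=V_D\quad\mbox{on }\Gamma_D,\qquad
  J\cdot\nu=S\cdot\nu=\na V\cdot\nu=0\quad\mbox{on }\Gamma_N.
\end{equation}
The choices $m=0$ and $m=\frac12$ give the Chen model \cite{CKRSD92} and the Lyumkis
model \cite{LPSV92}, both standard in device simulation. Section \ref{sec.deriv}
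explains where \eqref{1.flux} comes from.

In entropy variables, the diffusion matrix of \eqref{1.eq} is positive definite, but
it degenerates or becomes unbounded together with $n$ and $\theta$; see \eqref{2.B}.
Degond, G\'enieys, and J\"ungel \cite{DGJ97,DGJ98} solved the transient and the
stationary problem for uniformly positive definite matrices, a hypothesis that rules
out \eqref{1.flux}. Other results concern short times or states close to
equilibrium \cite{ChHs03,CHL05,FaIt01,Gri99}, or a simplified temperature equation
\cite{JPR13}. The closest work is that of Zamponi and J\"ungel \cite{ZaJu15}, who
constructed global weak solutions for $0<m\le1$ after dropping the electric field.
The later large-data theories for non-isothermal diffusion in \cite{FJSZ21,FHKM22}
contain no field either, and the recent global regularity theorem \cite{SKT26}
concerns population models with quadratic fluxes. As far as we know, the existence
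of solutions to \eqref{1.eq}--\eqref{1.bc} far from equilibrium has remained open,
in the transient as well as in the stationary case. We treat both.

Throughout, $\Omega\subset\R^d$ ($d\le3$) is a bounded Lipschitz domain, $\Gamma_D$
has positive surface measure, $N\in L^\infty(\Omega)$, and
$n_D,V_D\in W^{1,\infty}(\Omega)$ with $\inf n_D>0$. The relaxation time is
continuous on $(0,\infty)$ and satisfies, for some $\tau_*,\tau^*>0$,
\begin{equation}\label{1.tau}
  \tau_*\min\{1,\theta^m\}\le\tau(\theta)\le\tau^*\max\{1,\theta^m\}.
\end{equation}
This covers constant relaxation times and the kinetic expression
$\tau(\theta)=\tau_0\theta^m$. We set
$$
  N^*=\|\max\{N,0\}\|_{L^\infty(\Omega)},\qquad
  \Lambda=\frac{N^*}{\lambda^2}\limsup_{\theta\to0}\theta^m\tau(\theta),
$$
so that $\Lambda=0$ whenever $m>0$. The initial data $n^0,\theta^0$ are positive
measurable functions with
\begin{equation}\label{1.init}
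  \int_\Omega(n^0)^2\big((\theta^0)^{-1}+(\theta^0)^4\big)dx<\infty.
\end{equation}

Let $\Lip$ be the space of Lipschitz functions on $\overline\Omega$ that vanish on
$\Gamma_D$, let $W^{1,s}_D$ be its closure in $W^{1,s}(\Omega)$, and put
$H^1_D=W^{1,2}_D$ and $\Omega_T=\Omega\times(0,T)$. The potential
$V[n]\in V_D+H^1_D$ is defined by
$\lambda^2\int_\Omega\na V[n]\cdot\na\phi\,dx=\int_\Omega(N-n)\phi\,dx$ for all
$\phi\in H^1_D$. We write $p=n\theta$, $U=(n,p)$, $U_D=(n_D,n_D)$,
$U^0=(n^0,n^0\theta^0)$, and, with $V=V[n]$,
$$
  \langle\A(U),\phi\rangle=\int_\Omega\Big(J\cdot\na\phi_1+S\cdot\na\phi_2
  +\big(\tfrac23J\cdot\na V-R\big)\phi_2\Big)dx.
$$
The value of $\theta$ on the set $\{n=0\}$ does not enter these expressions.

\begin{theorem}[Global weak solutions]\label{thm.ex}
Let the above hypotheses hold. If $m=0$ and $d=3$, assume also that $\Lambda<2$.
Then there are $a\in(1,2]$, $q>\max\{1,d/2\}$, and functions $n\ge0$, $\theta>0$,
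$V=V[n]$ on $\Omega\times(0,\infty)$ such that, for every $T>0$,
\begin{align*}
  &n\in L^\infty(0,T;L^q(\Omega)),\quad n\theta\in L^\infty(0,T;L^1(\Omega)),\quad
  V\in L^\infty(\Omega_T)\cap L^\infty(0,T;H^1(\Omega)),\\
  &n\theta^m-n_D,\ n\theta^{m+1}-n_D\in L^a(0,T;W^{1,a}_D),\quad
  J,S\in L^a(\Omega_T),\quad J\cdot\na V,\ R\in L^1(\Omega_T),
\end{align*}
and, for all $\phi\in C^1_c([0,\infty);\Lip^2)$,
\begin{equation}\label{1.weak}
  \int_0^\infty\langle\A(U),\phi\rangle dt
  =\int_0^\infty\int_\Omega U\cdot\pa_t\phi\,dxdt+\int_\Omega U^0\cdot\phi(0)dx.
\end{equation}
If $\Lambda<2$, and in particular if $m>0$, this holds with $a=2$.
\end{theorem}

For the stationary problem, no case has to be set aside.

\begin{theorem}[Steady states for arbitrary voltage]\label{thm.stat}
Let $0\le m\le1$ and $d\le3$, and let $\Lambda$ be arbitrary. Then there are
$a\in(1,2]$, with $a=2$ if $\Lambda<2$, and functions $n\ge0$, $\theta>0$,
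$V=V[n]\in L^\infty(\Omega)$ such that
$$
  n\in L^2(\Omega),\quad n\theta^m-n_D,\ n\theta^{m+1}-n_D\in W^{1,a}_D,\quad
  J,S\in L^a(\Omega),\quad J\cdot\na V,\ R\in L^1(\Omega),
$$
and $\langle\A(U),\phi\rangle=0$ for all $\phi\in\Lip^2$.
\end{theorem}

There remains the transient Chen model in three dimensions with $\Lambda\ge2$. Here
we use the total current $J_{\rm tot}=J-\lambda^2\pa_t\na V$, which is divergence
free. For smooth solutions, the second equation in \eqref{1.eq} is equivalent to the
balance of total energy
\begin{equation}\label{1.tot}
  \pa_t\Big(p+\frac{\lambda^2}{3}|\na V|^2\Big)
  =\diver\Big(S-\frac23VJ_{\rm tot}\Big)+R.
\end{equation}
We need the following property of the geometry:
\begin{equation}\label{1.reg}
  \begin{gathered}
  \mbox{the orthogonal projection of $L^2(\Omega)^3$ onto $\na H^1_D$}\\
  \mbox{is bounded in $L^s(\Omega)^3$ for some $s\in(3,6]$.}
  \end{gathered}
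\end{equation}
It holds in every Lipschitz domain if $\Gamma_D=\pa\Omega$ \cite{JeKe95}. Sufficient
conditions for mixed problems are given in \cite{DiRe15}.

\begin{theorem}[Chen model with arbitrary doping]\label{thm.chen}
Let $m=0$, $d=3$, let $\tau$ be constant, and assume \eqref{1.reg}. Then there are
$n,p\ge0$ and $V=V[n]$, with $p>0$ a.e.\ on $\{n>0\}$, such that for every $T>0$,
$$
  n\in L^2(\Omega_T),\quad n-n_D,\ p-n_D\in L^{11/10}(0,T;W^{1,11/10}_D),\quad
  V\in L^\infty(0,T;H^1(\Omega)),
$$
and $J=\na n-(n^2/p)\na V$, $S=\na p-n\na V$, $R=(n-p)/\tau$, $J_{\rm tot}$, and
$VJ_{\rm tot}$ are integrable on $\Omega_T$, where $n^2/p:=0$ on $\{n=0\}$. The
equations $\pa_tn=\diver J$ and \eqref{1.tot} hold with test functions from
$C^1_c([0,\infty);\Lip)$ and with the initial values given by $U^0$ and $V[n^0]$.
\end{theorem}

The proofs start from an idea of J\"ungel and Zamponi \cite{JuZa17}. They showed that
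systems $\pa_tu_i=\Delta(a(u_1/u_2)u_i)$ dissipate homogeneous convex functions of
the form $(u_1/u_2)^\alpha u_1^2+(u_2/u_1)^\alpha u_2^2$, although the diffusion
matrix is not positive definite. Functionals of this kind also appear in the
field-free analysis \cite{ZaJu15}. In \eqref{1.eq} the quotient is the temperature,
and we shall work with
\begin{equation}\label{1.h}
  h_-(U)=n^a\theta^{-b},\qquad h_+(U)=n^a\theta^{2a},\qquad 1<a\le2,\quad 0<b<1.
\end{equation}
With a field, the production of such a function is a quadratic form in the three
vectors $\na\log n$, $\na\log\theta$, and $\na V/\theta$. This form cannot be
definite, because it vanishes in thermal equilibrium, where $\na\log n=\na V$ need
not be zero. For $n^2/\theta$, it changes sign.

We remove this obstruction by testing the Poisson equation with $h_-\theta^{m-1}$.
This produces a second quadratic form with the same weight, and a suitable
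combination of the two is positive definite. The price is a zero-order term. Its
part containing $n$ has a good sign, and its part containing $N$ is dominated by the
relaxation at low temperatures. The resulting estimate bounds $n$ in $L^q(\Omega)$
with $q>d/2$, and hence $V$ in $L^\infty(\Omega)$. A bounded potential in turn allows
us to control the Joule heating in the estimate for $h_+$. The good sign of the
self-consistent term is familiar from isothermal drift-diffusion theory
\cite{GaGr86}, and adding integral identities to an entropy production in order to
make it pointwise positive is the principle of \cite{JuMa06}.

A second difficulty is to find an approximation that respects several entropies at
once. We use a scalar nonlinear diffusion and a penalty directed towards $U_D$. Both
are compatible with every convex function of $U$.

Section \ref{sec.deriv} recalls the model and its thermodynamic structure. The
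entropy estimates are collected in Section \ref{sec.aux}, and Sections \ref{sec.ex},
\ref{sec.stat}, and \ref{sec.chen} contain the proofs of the three theorems.


\section{Derivation of the energy-transport system \eqref{1.eq}}\label{sec.deriv}

The following formal computation is taken from \cite{BeDe96,DJP00}. For a parabolic
band and an elastic scattering rate with energy exponent $\beta=\frac12-m$, the
distribution $F(x,E,t)$ of electrons with kinetic energy $E>0$ solves
$$
  \sqrt E\,\pa_tF=\widetilde\na\cdot\big(c_mE^{m+1/2}\widetilde\na F\big)
  +\mbox{inelastic collisions},\qquad\widetilde\na=\na+\na V\pa_E,
$$
where time is scaled in such a way that $c_m=\Gamma(\frac32)/\Gamma(m+\frac32)$. If
electron-electron collisions dominate, $F$ is the Maxwellian
$n\theta^{-3/2}e^{-E/\theta}/\Gamma(\frac32)$. Then
$\widetilde\na F=\na F-F\na V/\theta$ and
$$
  \int_0^\infty c_mE^{m+1/2}\widetilde\na F\,dE=J,\qquad
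  \int_0^\infty c_mE^{m+3/2}\widetilde\na F\,dE=\tfrac32S.
$$
The moments with weights $1$ and $\frac23E$ are the first two equations in
\eqref{1.eq}. The term $R$ is due to phonon collisions, the lattice temperature
being equal to one.

The rest of this section fixes notation for the proofs. Let
$$
  \rho=n\theta^m,\quad X=\na\log n,\quad Z=\na\log\theta,\quad Y=\frac{\na V}{\theta},
  \quad\Xi=(X,Z,Y),\quad\xi=X+mZ-Y.
$$
Then $J=\rho\xi$ and $S=\kappa\rho\theta(\xi+Z)$. Derivatives of entropy densities
are always taken with respect to $U=(n,p)$. The physical entropy density
$h_0(U)=n\log(n\theta^{-3/2})-n$ has a positive definite Hessian, since
$\na U:h_0''(U)\na U=n(|X|^2+\frac32|Z|^2)$. The entropy variable
$$
  w=h_0'(U)=\Big(\log(n\theta^{-3/2})+\frac32,\ -\frac{3}{2\theta}\Big)
$$
defines a diffeomorphism from $(0,\infty)^2$ onto $\R\times(-\infty,0)$, and
\begin{equation}\label{2.B}
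  \begin{pmatrix}J\\S\end{pmatrix}
  =B\begin{pmatrix}\na w_1+\frac23w_2\na V\\ \na w_2\end{pmatrix},\qquad
  B=n\theta^m\begin{pmatrix}1&\kappa\theta\\
  \kappa\theta&\kappa(\kappa+\frac23)\theta^2\end{pmatrix}.
\end{equation}
The matrix $B$ is symmetric and positive definite for $n,\theta>0$.


\section{Auxiliary lemmas}\label{sec.aux}

We write $\|\cdot\|_s$ for the norm of $L^s(\Omega)$. Integrals without a domain are
taken over $\Omega$, and $c,C>0$ denote constants that depend only on the data. We
use without comment that $F(\cdot,z)\in W^{1,s}_D$ if $1<s<\infty$, the components
of $z$ lie in $W^{1,s}_D$, and $F$ is Lipschitz with $F(\cdot,0)=0$.

For $h=n^a\theta^\gamma=n^{a-\gamma}p^\gamma$ we have $\pa_nh=(a-\gamma)h/n$ and
$\pa_ph=\gamma h/p$. The chain rule gives
\begin{equation}\label{3.id}
  J\cdot\na\pa_nh+S\cdot\na\pa_ph+\tfrac23(J\cdot\na V)\pa_ph=h\theta^mQ_{a,\gamma},
  \qquad\na(h\theta^{m-1})\cdot\na V=h\theta^mP_{a,\gamma},
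\end{equation}
with the following quadratic forms in $\Xi$:
\begin{align*}
  Q_{a,\gamma}&=(a-\gamma)\xi\cdot\big((a-1)X+\gamma Z\big)
  +\kappa\gamma(\xi+Z)\cdot\big((a-1)X+(\gamma-1)Z\big)+\tfrac23\gamma\,\xi\cdot Y,\\
  P_{a,\gamma}&=Y\cdot\big(aX+(\gamma+m-1)Z\big).
\end{align*}

\begin{lemma}[Choice of the exponents]\label{lem.Q}
There are $a\in(1,2]$, $b\in(0,1)$, and $\mu>0$ such that $\mu\Lambda<b$ and
$$
  Q_{a,-b}+\mu P_{a,-b}\ge c|\Xi|^2,\qquad Q_{a,2a}\ge c|\Xi|^2-C|Y|^2.
$$
If $\Lambda<2$, one can take $a=2$.
\end{lemma}

\begin{proof}
It is enough to consider scalar $X,Z,Y$. For the second inequality, we only have to
show that $Q_{a,2a}$ is positive definite on $\{Y=0\}$.

{\em Case 1: $\Lambda<2$.} Let $a=2$, $\mu=\frac12$, and $W=X+\frac12(m-1)Z$.
Expanding gives
\begin{align*}
  6\big(Q_{2,-1}+\tfrac12P_{2,-1}\big)
  &=4(3-m)W^2+(9+9m+3m^2+m^3)Z^2+4Y^2\\
  &\quad-2(5-2m)WY-(5+2m+2m^2)ZY.
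\end{align*}
Minimizing in $W$ and $Z$, we see that this form is positive definite, because for
$0\le m\le1$,
$$
  \frac{(5-2m)^2}{3-m}+\frac{(5+2m+2m^2)^2}{9+9m+3m^2+m^3}
  \le\frac{25}{3}+\frac{25(1+m)^2}{9(1+m)}\le\frac{125}{9}<16.
$$
By continuity, $Q_{2,-b}+\frac12P_{2,-b}$ is positive definite for some
$b\in(\Lambda/2,1)$. Moreover,
$$
  Q_{2,4}\big|_{Y=0}=\tfrac23(3+4m)\big(X+\tfrac12(4+m)Z\big)^2
  +\tfrac16(24-16m+13m^2-4m^3)Z^2
$$
is positive definite.

{\em Case 2: $\Lambda\ge2$.} Then $m=0$. Let $a=1+k$, $b=\frac32k$, and
$\mu=k/(1+\Lambda)$ with $k>0$, so that $\mu\Lambda<b$. As $k\to0$, the coefficients
of $k^{-1}(Q_{a,-b}+\mu P_{a,-b})$ converge to those of
$$
  \xi^2+\tfrac32Z^2+(1+\Lambda)^{-1}Y(Y+\xi-Z).
$$
This form is positive definite in $(\xi,Z,Y)$, hence in $\Xi$, and we fix a small
$k$. Finally, $Q_{a,2a}|_{Y=0}=a(a-1)(X+2Z)^2+2aZ^2$.
\end{proof}

From now on $a,b,\mu$ are fixed as in this proof. In particular, $a=2$ or $m=0$. The
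functions $h_\pm$ in \eqref{1.h} are convex. Indeed, both have the form
$n^\alpha p^\gamma$ with $\alpha\gamma<0$ and $\alpha+\gamma>1$. The Hessian of such
a function has positive diagonal entries, and its determinant has the sign of
$\alpha\gamma(1-\alpha-\gamma)>0$.

\begin{lemma}[Estimates for the potential]\label{lem.V}
Let $0\le n\in L^\infty(\Omega)$, $V=V[n]$, $K=1+\|V\|_\infty$, and
$g\in W^{1,\infty}(\Omega)$.
\begin{itemize}
\item[\rm(i)] We have $V\le V[0]$, and $K\le C_s(1+\|n\|_s)$ for
$s>\max\{1,d/2\}$.
\item[\rm(ii)] If $G\in g+H^1_D$, then
$$
  \lambda^2\int\na G\cdot\na V\,dx+\int(n-N)G\,dx
  \le C\|g\|_{W^{1,\infty}}(1+\|n\|_1).
$$
\item[\rm(iii)] If $f\in g+H^1_D$ is bounded, then
$\int f^2|\na V|^2dx\le C_gK^2(1+\|n\|_1+\|f\|_{H^1}^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) consists of the weak maximum principle and Stampacchia's $L^\infty$
estimate. By the Poisson equation, the left-hand side in (ii) has the same value for
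all $G\in g+H^1_D$. We evaluate it at the minimizer $\bar g$ of the Dirichlet
integral in this class. Since $\|\bar g\|_\infty\le\|g\|_\infty$,
$\|\na\bar g\|_2\le\|\na g\|_2$, and
$\int\na\bar g\cdot\na V\,dx=\int\na\bar g\cdot\na V_D\,dx$, the claim follows. For
(iii), apply (ii) to $G=f^2(V+K)\ge0$:
$$
  \int f^2|\na V|^2dx\le4K\int|f||\na f||\na V|dx
  +C_gK\big(1+\|n\|_1+\|f\|_2^2\big).
$$
Young's inequality gives the result.
\end{proof}

We call $U$ {\em admissible} if $U\in U_D+(W^{1,4}_D)^2$ and $n,p>0$ on
$\overline\Omega$. Such functions are continuous, since $d\le3$. For admissible $U$,
we define
$$
  r=\frac{n(1-\theta)^2}{\theta\tau(\theta)},\qquad
  f_\pm=(h_\pm\theta^m)^{1/2},\qquad I=\int(1+n+\rho)dx,
$$
and the dissipation integrals
\begin{gather*}
  D_0=\int\big(\rho|\Xi|^2+n^2\theta^{m-1}+r\big)dx,\qquad
  D_V=\int\big(n\rho+n\theta^{m-1}|\na V|^2\big)dx,\\
  D_\pm=\int f_\pm^2|\Xi|^2dx.
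\end{gather*}

\begin{lemma}[Elementary bounds]\label{lem.el}
Let $U$ be admissible and $q=(a+b)/(1+b)$. Then
\begin{align}
  &n^q\le h_-+p,\qquad n/\theta+n\theta^{m-1}+|R|\le C(n+r),\label{3.e1}\\
  &\|\sqrt\rho\|_{H^1}^2\le C(1+D_0),\qquad
  \|f_\pm\|_{H^1}^2\le C(1+D_\pm),\label{3.e2}\\
  &\rho^a(1+\theta)^a\le C(f_-^2+f_+^2),\qquad
  \big\|\rho(1+\theta)(1+|\Xi|)\big\|_a^a\le C(1+D_-+D_+).\label{3.e3}
\end{align}
\end{lemma}

\begin{proof}
The first bound follows from $n^{a+b}=h_-p^b$. For $\theta\le\frac12$ we have
$n/\theta\le4\tau^*r$ and $|R|\le2\theta r$, and for $\theta\ge2$ we have
$|R|\le2r$. Together with $\theta^{m-1}\le1+1/\theta$, this proves \eqref{3.e1}.
Next, $|\na\sqrt\rho|\le C\sqrt\rho|\Xi|$ and $|\na f_\pm|\le Cf_\pm|\Xi|$. The values
of these functions on $\Gamma_D$ are prescribed, so Poincar\'e's inequality gives
\eqref{3.e2}. Finally, $\rho^a\le f_-^2$ for $\theta\le1$ and
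$(\rho\theta)^a\le f_+^2$ for $\theta\ge1$. With $a\le2$ and \eqref{3.e2}, we obtain
\eqref{3.e3}.
\end{proof}

Let $h(U|U_D)=h(U)-h(U_D)-h'(U_D)\cdot(U-U_D)$ and $\chi=n_D^{1-a}$. We use four
nonnegative convex functionals $H_i$, listed here with their derivatives $\phi^i$:
\begin{align*}
  H_V&=\frac{\lambda^2}{2}\int|\na(V-V_D)|^2dx, & \phi^V&=(V_D-V,\,0),\\
  H_0&=\int h_0(U|U_D)dx+H_V, & \phi^0&=h_0'(U)-h_0'(U_D)+\phi^V,\\
  H_-&=\int\chi h_-(U|U_D)dx+\tfrac23bH_V, &
  \phi^-&=\chi\big(h_-'(U)-h_-'(U_D)\big)+\tfrac23b\phi^V,\\
  H_+&=\int h_+(U|U_D)dx, & \phi^+&=h_+'(U)-h_+'(U_D).
\end{align*}
The functional $H_0$ is the free energy, as in \cite{DGJ97}. The weight $\chi$ makes
$\chi h_-'(U_D)=(a+b,-b)$ constant. Because of this, $H_-$ can be estimated before
any bound for the energy flux is known.

\begin{lemma}[Entropy production]\label{lem.ent}
Every admissible $U$ satisfies
\begin{align}
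  \langle\A(U),\phi^0\rangle&\ge cD_0-CI,\label{3.0}\\
  \langle\A(U),\phi^V\rangle&\ge cD_V-C(I+D_0),\label{3.V}\\
  \langle\A(U),\phi^-\rangle&\ge cD_--CI(I+D_0),\label{3.m}\\
  \langle\A(U),\phi^+\rangle&\ge cD_+-CK^5(I+D_0+D_-),\label{3.p}
\end{align}
where $K=1+\|V\|_\infty$. The constants in \eqref{3.0} and \eqref{3.V} depend on
$\tau$ only through $\tau_*$ and $\tau^*$.
\end{lemma}

\begin{proof}
We use repeatedly that $I\ge|\Omega|$ and $\int(|J|+|R|)dx\le C(I+D_0)$.

{\em Step 1: the free energy.} Inserting $\phi^0$ gives
$$
  \langle\A(U),\phi^0\rangle
  =\int\Big(\rho|\xi|^2+\big(m+\tfrac32\big)\rho|Z|^2+\tfrac32r
  -\rho\xi\cdot\na(\log n_D-V_D)\Big)dx\ge\tfrac12D'-CI,
$$
where $D'=\int(\rho|\xi|^2+\rho|Z|^2+r)dx$. Lemma \ref{lem.V}(ii) with
$G=n\theta^{m-1}$ and \eqref{3.e1} yield
$$
  \lambda^2\int\rho Y\cdot(Y+\xi-Z)dx+\int n^2\theta^{m-1}dx
  \le N^*\int n\theta^{m-1}dx+CI\le C(I+D').
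$$
By Young's inequality and $X=\xi-mZ+Y$, we get $D_0\le C(I+D')$, and \eqref{3.0}
follows.

{\em Step 2: the electric energy.} We have
$$
  \langle\A(U),\phi^V\rangle
  =\int\big(n\theta^{m-1}|\na V|^2-\na\rho\cdot\na V+J\cdot\na V_D\big)dx.
$$
Lemma \ref{lem.V}(ii) with $G=\rho$ gives \eqref{3.V}.

{\em Step 3: the entropy $h_-$.} The constant part of $\phi^-_2$ contributes
$\frac23bJ\cdot\na V-bR$ to the integrand, and the first of these terms cancels
against the contribution of $\frac23b\phi^V$. By \eqref{3.id},
\begin{align*}
  \langle\A(U),\phi^-\rangle
  &=\int\chi\Big(f_-^2Q_{a,-b}+bh_-\frac{1-\theta}{\theta\tau(\theta)}\Big)dx\\
  &\quad+\int\Big(\na\chi\cdot(\pa_nh_-\,J+\pa_ph_-\,S)
  +\tfrac23bJ\cdot\na V_D-bR\Big)dx.
\end{align*}
The term containing $\na\chi$ is bounded by $Cf_-^2|\Xi|$. Lemma \ref{lem.V}(ii)
with $G=\chi h_-\theta^{m-1}$ shows that
$$
  0\ge\int\Big(\chi f_-^2P_{a,-b}+f_-^2Y\cdot\na\chi
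  -\frac{N^*}{\lambda^2}\chi h_-\theta^{m-1}\Big)dx-CI.
$$
We add $\mu$ times this inequality and apply Lemma \ref{lem.Q} and Young's
inequality:
$$
  \langle\A(U),\phi^-\rangle\ge cD_--C\|f_-\|_2^2-C(I+D_0)
  +\int\frac{\chi h_-}{\theta\tau(\theta)}
  \Big(b(1-\theta)-\frac{\mu N^*}{\lambda^2}\theta^m\tau(\theta)\Big)dx.
$$
Since $\mu\Lambda<b$, there is $\theta_0>0$ such that the last integrand is
nonnegative for $\theta\le\theta_0$. For $\theta\ge\theta_0$ it is at least
$-Cf_-^2$, by \eqref{1.tau}. It remains to absorb $\|f_-\|_2^2$. For every
$\sigma>0$, we have $\|f_-\|_2^2\le\sigma\|f_-\|_{H^1}^2+C_\sigma\|f_-\|_1^2$ and
$$
  \|f_-\|_1^2\le\int n^{a-1}\theta^mdx\int n\theta^{-b}dx\le CI(I+D_0).
$$
Here we used that $a=2$ or $m=0$, as well as $b<1$ and \eqref{3.e1}. In view of
\eqref{3.e2}, a small $\sigma$ gives \eqref{3.m}.

{\em Step 4: the entropy $h_+$.} The product $R\,\pa_ph_+$ is nonpositive for
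$\theta\ge1$. For $\theta\le1$ it is at most $Cn^a\theta^{2a-1-m}\le Cf_-^2$,
because $2a-1\ge2m$. Therefore \eqref{3.id}, Lemma \ref{lem.Q}, and \eqref{3.e2}
imply that
$$
  \langle\A(U),\phi^+\rangle\ge c_1D_+
  -C\int\big(f_+^2|Y|^2+|S|+|J||\na V|\big)dx-C(I+D_0+D_-)
$$
for some $c_1>0$. By \eqref{3.e3}, $\|S\|_1\le C(1+D_-+D_+)^{1/a}$. This term can be
absorbed, since $a>1$. Lemma \ref{lem.V}(iii) with $f=\sqrt\rho$ gives
\begin{equation}\label{3.joule}
  \int|J||\na V|dx\le\int\rho\big(|\xi|^2+|\na V|^2\big)dx\le CK^2(I+D_0).
\end{equation}
Finally, $f_+^2=\theta^{2a+b}f_-^2$ with $2a+b\le5$. Splitting the domain at
$\theta=L\ge1$ and applying Lemma \ref{lem.V}(iii) to $f_+$, we find that
$$
  \int f_+^2|Y|^2dx\le L^5D_-+\frac1{L^2}\int f_+^2|\na V|^2dx
  \le L^5D_-+\frac{CK^2}{L^2}(I+D_+).
$$
Taking for $L$ a large fixed multiple of $K$ proves \eqref{3.p}.
\end{proof}


\section{Proof of Theorem \ref{thm.ex}}\label{sec.ex}

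Given a time step $0<\delta\le\infty$ and a previous state
$\overline U\in L^2(\Omega)^2$, we define the residual of an admissible $U$ by
$$
  \E(\phi)=\frac1\delta\int(U-\overline U)\cdot\phi\,dx+\langle\A(U),\phi\rangle,
  \qquad\phi\in(H^1_D\cap L^\infty(\Omega))^2.
$$
We do not solve $\E=0$. It suffices to make $\E$ small while keeping the entropy
inequalities. The value $\delta=\infty$ will be used in Section \ref{sec.stat}, and
the additional function $h_*$ below in Section \ref{sec.chen}.

\begin{lemma}[Approximate solutions]\label{lem.app}
Let $0<\eps\le1$, and let $h_*$ be smooth and convex on $(0,\infty)^2$. There are an
admissible $U$ and numbers $\pi_0,\pi_+\ge0$ such that
\begin{align}
  &\E(\phi^0)\le\eps-\pi_0,\quad\E(\phi^V)\le\eps+\pi_0,\quad
  \E(\phi^-)\le\eps+\pi_0,\quad\E(\phi^+)\le\eps-\pi_+,\label{4.ineq}\\
  &|\E(\phi)|\le\eps(1+\pi_0+\pi_+)\|\phi\|_{W^{1,\infty}}
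  \quad\mbox{for all }\phi\in\Lip^2,\label{4.res}
\end{align}
and $\E(h_*'(U)-h_*'(U_D))\le\eps$.
\end{lemma}

\begin{proof}
{\em Step 1: a confining rectangle.} For $i\in\{0,+\}$, let
$g_i=(U-U_D)\cdot(h_i'(U)-h_i'(U_D))\ge0$, regarded as a function of $x$ and
$U\in(0,\infty)^2$. Explicitly,
$$
  g_0=(n-n_D)\log\frac{n}{n_D}+\frac32n(\theta-1-\log\theta)
  +\frac32n_D\Big(\frac1\theta-1+\log\theta\Big).
$$
So $g_0\to\infty$, uniformly in $x$, as $U$ leaves all compact subsets of
$(0,\infty)^2$. The same is true for $(g_0+g_+)/(1+|U|)$. To see this for
$|U|\to\infty$, use the first term of $g_0$ if $\theta\le1$, and
$g_+\ge h_+(U|U_D)\ge p^a-C(1+p)$ if $\theta\ge1$.

Let $C_0=\|V[0]-V_D\|_\infty$. Choose $\ell$ so large that $1/\ell<n_D<\ell$ on
$\overline\Omega$, $\log(\ell/n_D)\ge2C_0$, and
\begin{equation}\label{4.g1}
  |U-U_D|\le\eps\big(\tfrac12g_0+g_+\big)\quad\mbox{for }U\notin[1/\ell,\ell]^2.
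\end{equation}
By Lemma \ref{lem.V}(i), there is $C_1\ge C_0$ such that $-C_1\le V[n]-V_D\le C_0$
whenever $0\le n\le2\ell$. Now choose $L\ge\ell$ such that $g_0\ge2\ell C_1$ outside
$[1/L,L]^2$, and set $\mathcal K=[1/L,\ell]\times[1/L,L]$. Then
\begin{equation}\label{4.g2}
  (n-n_D)y\le\tfrac12g_0\quad\mbox{for }U\notin\mathcal K,\ -C_1\le y\le C_0.
\end{equation}
Indeed, this follows from the choice of $\ell$ if $n>\ell$, and from the choice of
$L$ otherwise.

{\em Step 2: a penalized problem.} Let $w=h_0'(U)$, $w_D=h_0'(U_D)$, and
$M(w)=h_0''(U)^{-1}$. Fix $\eta\in(0,1]$. We claim that for large $j$ there is an
admissible $U$ with
\begin{equation}\label{4.pen}
  \E(\phi)+\int\zeta(U-U_D)\cdot\phi\,dx+\int\omega\na U:\na\phi\,dx=0
  \quad\mbox{for all }\phi\in(W^{1,4}_D)^2,
\end{equation}
where $\zeta$ and $\omega$ are the nonnegative scalar functions
$$
  \zeta=j\dist(w,h_0'(\mathcal K)),\qquad\omega=\eta\,\na w:M(w)\na w.
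$$
We express \eqref{4.pen} in terms of $w$, using \eqref{2.B}, $\na U=M(w)\na w$, and,
in the penalty term,
$$
  U-U_D=\overline M(x,w)(w-w_D),\qquad
  \overline M(x,w)=\int_0^1M\big(w_D+s(w-w_D)\big)ds.
$$
Fix a compact rectangle $\mathcal R\subset\R\times(-\infty,0)$ with
$h_0'(\mathcal K)$ in its interior. We replace $w$ by its projection onto
$\mathcal R$ everywhere, including the definition of $V$, except in $\na w$, in
$\zeta$, and in the factor $w-w_D$ that multiplies $\overline M$. After this
truncation, $B$, $M$, and $\overline M$ are bounded and uniformly positive definite,
and $V$ is bounded in $H^1(\Omega)$. The left-hand side of \eqref{4.pen} then defines
a bounded operator $\mathcal T$, acting on $z=w-w_D$, from $(W^{1,4}_D)^2$ to its
dual.

This operator is pseudomonotone. Indeed, if $z_k\rightharpoonup z$, then $w_k\to w$
uniformly and $V_k\to V$ in $H^1(\Omega)$. The principal part
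$B\na w+\eta(\na w:M\na w)M\na w$ is the derivative of a convex function of $\na w$.
With $B$ and $M$ frozen at the limit, it defines a continuous monotone operator, and
the error due to freezing tends to zero in the dual norm. All remaining terms
converge strongly in the dual space. For the Joule term, this is so because it
converges weakly in $L^1(\Omega)$, which embeds compactly into $(W^{1,4}_D)'$.

Since $|z|\ge c$ on $\{\zeta>0\}$, we also have
$$
  \langle\mathcal Tz,z\rangle\ge c\eta\|\na z\|_4^4+c\|\zeta\|_1
  -C\big(1+\|\na z\|_4^3\big).
$$
In the rest of this proof, constants may depend on $\mathcal K$, $\mathcal R$,
$\delta$, $\overline U$, and $h_*$, but not on $j$ or $\eta$. A bounded, coercive,
pseudomonotone operator on a separable reflexive space is onto
\cite[Chap.~2, Theorem 2.7]{Lio69}. Hence $\mathcal Tz=0$ has a solution. For fixed
$\eta$, both $\|w\|_{W^{1,4}}$ and $\|\zeta\|_1$ are bounded uniformly in $j$. By the
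Arzel\`a--Ascoli theorem, $\dist(w,h_0'(\mathcal K))\to0$ uniformly as $j\to\infty$.
We fix $j=j(\eta)$ such that $w$ takes its values in $\mathcal R$ and $n\le2\ell$.
The truncation is then inactive, and the claim is proved.

{\em Step 3: choice of $\eta$.} We test \eqref{4.pen} with $w-w_D$ once more. Now
$w$ is bounded independently of $\eta$, so that
$$
  \|\na w\|_2^2+\eta\|\na w\|_4^4
  \le C\big(1+\|\na w\|_2+\eta\|\na w\|_3^3\big).
$$
It follows that
\begin{equation}\label{4.small}
  \|J\|_2\le C,\qquad\|\omega\na U\|_{4/3}\le C\eta\|\na w\|_4^3\le C\eta^{1/4}.
\end{equation}
Set $\pi_0=\frac12\int\zeta g_0\,dx$ and $\pi_+=\int\zeta g_+dx$. Since $\zeta$
vanishes where $U\in\mathcal K$, estimate \eqref{4.res} follows from \eqref{4.g1},
\eqref{4.pen}, and \eqref{4.small} if $\eta$ is small.

Let $h$ be smooth and convex, let $\widetilde\chi\in\{1,\chi\}$, and take
$\phi=\widetilde\chi(h'(U)-h'(U_D))$. Then
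$$
  \omega\na U:\na\phi\ge\omega\widetilde\chi\,\na U:h''(U)\na U-C|\omega\na U|
  \ge-C|\omega\na U|,
$$
and therefore
\begin{equation}\label{4.conv}
  \E(\phi)\le C\eta^{1/4}
  -\int\zeta\widetilde\chi\,(U-U_D)\cdot\big(h'(U)-h'(U_D)\big)dx.
\end{equation}
The last integral is nonnegative.

The function $\psi=V-V_D$ need not lie in $W^{1,4}_D$, so it cannot be inserted
into \eqref{4.pen}. However, as $\eta$ varies, it stays in a compact subset of
$H^1_D$, and $-C_1\le\psi\le C_0$. For every $\sigma>0$ there is thus a finite subset
of $\Lip$, independent of $\eta$, that contains some $\widetilde\psi$ with
$-C_1\le\widetilde\psi\le C_0$ and $\|\psi-\widetilde\psi\|_{H^1}\le\sigma$. By
\eqref{4.g2}--\eqref{4.small},
\begin{align*}
  \E(\phi^V)&\le\E\big((-\widetilde\psi,0)\big)+C\sigma
  =\int\big(\zeta(n-n_D)\widetilde\psi+\omega\na n\cdot\na\widetilde\psi\big)dx
  +C\sigma\\
  &\le\pi_0+C_\sigma\eta^{1/4}+C\sigma.
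\end{align*}
We combine this with \eqref{4.conv} for $h=h_0,h_-,h_+,h_*$ and recall that
$\frac23b<1$. Choosing first $\sigma$ and then $\eta$ small gives the remaining
assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.ex}]
{\em Step 1: uniform estimates.} Let $\delta\le1$. Starting from $U^0$, we obtain
$U^k$ from Lemma \ref{lem.app} with $\overline U=U^{k-1}$ and $\eps=\delta$.
Condition \eqref{1.init} ensures that $U^0\in L^2(\Omega)^2$ and that all four
functionals are finite at $U^0$; note that $2b\le a$. By convexity,
$$
  H_i[U^k]-H_i[U^{k-1}]\le\int(U^k-U^{k-1})\cdot\phi^i\,dx,\qquad i\in\{0,V,-,+\},
$$
where $\phi^i$ is evaluated at $U^k$. Since
$$
  h_0(U|U_D)=n\log\frac n{n_D}-n+n_D+\frac32n(\theta-1-\log\theta)
$$
and $\rho\le n+p$, we have $I+\|p\|_1+\|\na V\|_2^2\le C(1+H_0)$. Thus \eqref{3.0}
and \eqref{4.ineq} give
$$
  H_0[U^k]-H_0[U^{k-1}]+\delta\big(cD_0^k+\pi_0^k\big)\le C\delta\big(1+H_0[U^k]\big).
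$$
Let $U_\delta(t)=U^k$ for $t\in((k-1)\delta,k\delta]$, and interpolate all other
quantities in the same way. Constants may now depend on $T$, but not on $\delta$. For
small $\delta$, the discrete Gronwall lemma, followed by summation of \eqref{3.V},
yields
\begin{equation}\label{4.b1}
  \sup_{0<t<T}\big(I+\|p_\delta\|_1+\|\na V_\delta\|_2\big)
  +\int_0^T(D_0+D_V+\pi_0)dt\le C.
\end{equation}
Next, summing \eqref{3.m} bounds $\sup_tH_-$ and $\int_0^TD_-dt$. By \eqref{3.e1},
$n_\delta$ is bounded in $L^\infty(0,T;L^q(\Omega))$, where $q=(a+b)/(1+b)>1$. If
$d=3$, our hypotheses give $a=2$, and then $q>\frac32$ because $b<1$. Lemma
\ref{lem.V}(i) now bounds $K$, and we can sum \eqref{3.p}. Altogether,
\begin{equation}\label{4.b2}
  \sup_{0<t<T}\big(\|n_\delta\|_q+K\big)+\int_0^T(D_-+D_++\pi_+)dt\le C.
\end{equation}

{\em Step 2: compactness.} By \eqref{3.e3}, the functions $\rho_\delta-n_D$ and
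$\rho_\delta\theta_\delta-n_D$ are bounded in $L^a(0,T;W^{1,a}_D)$, and
$\rho_\delta Y_\delta$, $J_\delta$, $S_\delta$ are bounded in $L^a(\Omega_T)$. By
\eqref{3.e1} and \eqref{3.joule}, $R_\delta$ and $J_\delta\cdot\na V_\delta$ are
bounded in $L^1(\Omega_T)$. Since $H^3_0(\Omega)\subset\Lip$, estimate
\eqref{4.res} bounds the difference quotients
$(U_\delta(t)-U_\delta(t-\delta))/\delta$ in $L^1(0,T;H^{-3}(\Omega))$. Furthermore,
distinguishing $\theta\le1$ and $\theta\ge1$,
\begin{equation}\label{4.grad}
  |\na U|\le Cn(1+\theta)|\Xi|\le C\big(\rho|\Xi|^2+n/\theta+\rho\theta|\Xi|\big),
\end{equation}
so $U_\delta$ is bounded in $L^1(0,T;W^{1,1}(\Omega))$. For step functions in time,
these two bounds imply relative compactness in $L^1(\Omega_T)$
\cite[Theorem 1]{DrJu12}. Along a diagonal subsequence,
$$
  U_\delta\to U=(n,p)\quad\mbox{a.e.\ and in }L^1(\Omega_T)\mbox{ for every }T>0.
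$$

{\em Step 3: passage to the limit.} We pass to further subsequences without notice.
The Poisson equation gives
$$
  \lambda^2\|\na(V_\delta-V_{\delta'})\|_2^2
  \le\|V_\delta-V_{\delta'}\|_\infty\|n_\delta-n_{\delta'}\|_1.
$$
Hence $V_\delta\to V=V[n]$ in $L^2(0,T;H^1(\Omega))$, and $\na V_\delta\to\na V$
a.e. The functions $n_\delta^2/p_\delta$ and
$f_{+,\delta}^2=p_\delta^a\theta_\delta^{a+m}$ are bounded in $L^1(\Omega_T)$. By
Fatou's lemma, $n$ and $p$ therefore have the same zero set
$\mathcal N\subset\Omega_T$, up to a null set. We put $\theta=p/n$ outside
$\mathcal N$ and $\theta=1$ on $\mathcal N$. Outside $\mathcal N$, we have
$\theta_\delta\to\theta\in(0,\infty)$ a.e. We claim that
\begin{equation}\label{4.lim}
  \rho_\delta\to\rho,\quad\rho_\delta\theta_\delta\to\rho\theta,\quad
  \rho_\delta Y_\delta\to n\theta^{m-1}\na V,\quad R_\delta\to R
  \quad\mbox{in }L^1(\Omega_T).
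\end{equation}
The proof uses the following pointwise bounds, valid for $L\ge2$:
\begin{gather*}
  \rho\le n+p,\qquad\rho\theta\le Lp+L^{-1/2}f_+^{2/a},\\
  \rho|Y|\le L\rho+L^{-1}\rho|Y|^2,\qquad|R|\le C_L(n+p)+2L^{-1}r.
\end{gather*}
For the second one, note that $\rho\theta=\theta^{m-1-m/a}f_+^{2/a}$ and
$m-1-m/a\le-\frac12$. Each quantity in \eqref{4.lim} is thus bounded by
$C_L(n_\delta+p_\delta)$ plus a function whose $L^1$ norm tends to zero as
$L\to\infty$, uniformly in $\delta$. So these quantities are equi-integrable and tend
to zero in $L^1(\mathcal N)$. Vitali's theorem, applied outside $\mathcal N$, proves
\eqref{4.lim}.

By \eqref{3.e3} and Lemma \ref{lem.V}(iii) with $f=f_\pm$, the functions
$\rho_\delta^a|\na V_\delta|^2$ are bounded in $L^1(\Omega_T)$. Therefore
$$
  \rho_\delta|\na V_\delta|^2
  \le L|\na V_\delta|^2+L^{1-a}\rho_\delta^a|\na V_\delta|^2
$$
is equi-integrable, and $\sqrt{\rho_\delta}\na V_\delta\to\sqrt\rho\na V$ strongly in
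$L^2(\Omega_T)$. In particular, $\rho_\delta\na V_\delta\to\rho\na V$ in
$L^1(\Omega_T)$. Together with \eqref{4.lim}, this identifies the weak limits of
$J_\delta$ and $S_\delta$ in $L^a(\Omega_T)$ with the expressions \eqref{1.flux}.
Let $\Theta$ be the weak limit of $\sqrt{\rho_\delta}\xi_\delta$ in $L^2(\Omega_T)$.
Then $J=\sqrt\rho\,\Theta$ and
$$
  J_\delta\cdot\na V_\delta
  =\sqrt{\rho_\delta}\xi_\delta\cdot\sqrt{\rho_\delta}\na V_\delta
  \rightharpoonup\Theta\cdot\sqrt\rho\na V=J\cdot\na V
  \quad\mbox{weakly in }L^1(\Omega_T).
$$

Finally, let $\phi\in C^1_c([0,\infty);\Lip^2)$. By \eqref{4.res}, \eqref{4.b1}, and
\eqref{4.b2}, the time integral of $\E(\phi(t))$ is $O(\delta)$. We move the
difference quotient onto $\phi$ and let $\delta\to0$ to obtain \eqref{1.weak}. The
stated regularity and the Dirichlet conditions follow from the uniform bounds by weak
convergence.
\end{proof}


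\section{Proof of Theorem \ref{thm.stat}}\label{sec.stat}

Let $U=U_\eps$ be given by Lemma \ref{lem.app} with $\delta=\infty$. Gronwall's lemma
is no longer available to bound $I$, and we use the explicit powers in Lemma
\ref{lem.ent} instead. Together with \eqref{4.ineq}, that lemma gives successively
\begin{equation}\label{5.chain}
  D_0+\pi_0\le CI,\qquad D_V\le CI,\qquad D_-\le CI^2,\qquad
  D_++\pi_+\le CK^5I^2.
\end{equation}
Since $n^2\le n^2\theta^{m-1}+n\rho$, we have $\|n\|_2^2\le CI$. Lemma
\ref{lem.V}(i) yields $K\le CI^{1/2}$, and hence $D_+\le CI^{9/2}$.

Conversely, $I$ is bounded by a small power of $D_+$. First,
$$
  \int_{\{n>L\}}(n+\rho)dx\le\frac1L\int(n^2+n\rho)dx\le\frac{CI}{L}\le\frac I2
$$
for a constant $L$ that depends only on the data. On $\{n\le L\}$ we have
$\rho\le C(1+f_+^{2/5})$. This is clear if $m=0$ or $\theta\le1$. Otherwise $a=2$,
and $\rho^5\le L^3n^2\theta^{4+m}=L^3f_+^2$ because $5m\le4+m$. By H\"older's
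inequality and \eqref{3.e2},
$$
  I\le C\big(1+\|f_+\|_2^{2/5}\big)\le C(1+D_+)^{1/5}\le CI^{9/10}.
$$
Thus $I$, $K$, $\|n\|_2$, and all quantities in \eqref{5.chain} are bounded
uniformly in $\eps$.

By $p\le n+\rho\theta$, \eqref{3.e3}, and \eqref{4.grad}, the family $(U_\eps)$ is
bounded in $W^{1,1}(\Omega)^2$. A subsequence converges a.e.\ and in
$L^1(\Omega)^2$. The identification of the limits in Step 3 of the proof of Theorem
\ref{thm.ex} applies to these time-independent functions. It shows that
$\langle\A(U_\eps),\phi\rangle\to\langle\A(U),\phi\rangle$ for all $\phi\in\Lip^2$,
and the limit is zero by \eqref{4.res}. \qed


\section{Proof of Theorem \ref{thm.chen}}\label{sec.chen}

The passage to the total energy follows an idea from the theory of heat-conducting
incompressible fluids \cite{BFM09}, and the gradient estimate for $p$ is of
Boccardo--Gallou\"et type \cite{BoGa89}.

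Fix $\tau_*\in(0,\tau]$ with $\tau_*N^*<2\lambda^2$. For $j\ge2$, choose a continuous
function $\tau_j:[0,\infty)\to[\tau_*,\tau]$ with $\tau_j(0)=\tau_*$ and
$\tau_j=\tau$ on $[1/j,\infty)$. Theorem \ref{thm.ex} applies to $\tau_j$ with $a=2$
and gives a solution $(n_j,p_j,V_j)$. The constant in \eqref{4.b1} does not depend on
$j$.

{\em Step 1: an estimate for $\na p$.} In the construction of these solutions, we
take $h_*=-\frac54(1+p)^{4/5}$ in Lemma \ref{lem.app}. The corresponding test
function is $(0,f)$ with $f=(1+n_D)^{-1/5}-(1+p)^{-1/5}$, so that $|f|\le1$. For an
admissible $U$, testing the Poisson equation with $nf$ gives
$$
  \langle\A(U),(0,f)\rangle=\int\Big(\na p-\frac53n\na V\Big)\cdot\na f\,dx
  -\int\Big(\frac{2n}{3\theta}|\na V|^2+\frac{2n(n-N)}{3\lambda^2}+R\Big)f\,dx.
$$
Let $z=(1+p)^{2/5}$. Since $n^2|\na V|^2=p\cdot n|\na V|^2/\theta$ and
$\na p=\frac52z^{3/2}\na z$, Young's inequality shows that
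$$
  \langle\A(U),(0,f)\rangle\ge c\|\na z\|_2^2-C\big(I+D_0+D_V+\|z\|_3^3\big).
$$
By \eqref{4.b1} and the inequalities of H\"older and Sobolev,
$$
  \int z^{11/3}dx\le\|z\|_6^2\|1+p\|_1^{2/3}\le C\big(1+\|\na z\|_2^2\big).
$$
So $\|z\|_3^3$ can be absorbed. Summing over the time steps, we find that $z$ is
bounded in $L^2(0,T;H^1(\Omega))\cap L^{11/3}(\Omega_T)$. Consequently, $p$ is
bounded in $L^{11/10}(0,T;W^{1,11/10}(\Omega))$.

This bound and \eqref{4.b1} survive the limit $\delta\to0$, by weak lower
semicontinuity and Fatou's lemma. In particular, $n_j$ and $p_j$ are bounded in
$L^\infty(0,T;L^1(\Omega))$, $V_j$ is bounded in $L^\infty(0,T;H^1(\Omega))$, and
\begin{equation}\label{6.b}
  \int_{\Omega_T}\Big(|\na\sqrt{n_j}|^2+n_j^2+\frac{n_j}{\theta_j}
  +\Big(\frac{n_j}{\theta_j}+\frac{n_j}{\theta_j^2}\Big)|\na V_j|^2
  +|\na p_j|^{11/10}\Big)dxdt\le C.
\end{equation}

{\em Step 2: the total current.} Since $J_j\in L^2(\Omega_T)$, the continuity
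equation shows that $V_j\in H^1(0,T;H^1(\Omega))$, $V_j(0)=V[n^0]$, and that
$\lambda^2\pa_t\na V_j$ is the projection of $J_j$ onto $\na H^1_D$. Hence
$J_{{\rm tot},j}$ is orthogonal to $\na(V_j\phi)$ for $\phi\in\Lip$, that is,
$$
  \int\phi J_j\cdot\na V_j\,dx=\frac{\lambda^2}{2}\int\phi\,\pa_t|\na V_j|^2dx
  -\int V_jJ_{{\rm tot},j}\cdot\na\phi\,dx.
$$
Thus $(n_j,p_j,V_j)$ satisfies the weak form of \eqref{1.tot}.

By \eqref{6.b}, $J_j$ is the product of $\sqrt{n_j}$ and a function bounded in
$L^2(\Omega_T)$, while $\sqrt{n_j}$ is bounded in
$L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;L^6(\Omega))$. Let $s$ be as in
\eqref{1.reg} and $s'=s/(s-1)<\frac32$. Interpolation bounds $J_j$ in
$L^\sigma(0,T;L^{s'}(\Omega))$ for some $\sigma>1$. The projection in \eqref{1.reg}
is self-adjoint, so it is also bounded with respect to the $L^{s'}$ norm. Therefore
$J_{{\rm tot},j}$ is bounded in $L^\sigma(0,T;L^{s'}(\Omega))$ as well.

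{\em Step 3: the limit $j\to\infty$.} In the sense of distributions,
$$
  J_j\cdot\na V_j=\diver(n_j\na V_j)-\lambda^{-2}n_j(n_j-N)
  -\frac{n_j}{\theta_j}|\na V_j|^2.
$$
By \eqref{6.b}, $\pa_tn_j$ and $\pa_tp_j$ are thus bounded in
$L^1(0,T;H^{-3}(\Omega))$. Moreover, $n_j-n_D$ and $p_j-n_D$ are bounded in
$L^{11/10}(0,T;W^{1,11/10}_D)$. The Aubin--Lions lemma \cite[Corollary 4]{Sim87}
gives a subsequence with $(n_j,p_j)\to(n,p)$ a.e.\ and in $L^1(\Omega_T)$, for every
$T$. Then $n_j\to n$ in $L^{3/2}(\Omega_T)$. With the bound in
$L^\infty(0,T;H^1(\Omega))$, this implies that $V_j\to V=V[n]$ in
$L^\alpha(0,T;H^1(\Omega))$ for all $\alpha<\infty$. In particular,
$|\na V_j|^2\to|\na V|^2$ strongly and $n_j\na V_j\rightharpoonup n\na V$ weakly in
$L^1(\Omega_T)$.

By Fatou's lemma and \eqref{6.b}, $p>0$ a.e.\ on $\{n>0\}$. As in the proof of
\eqref{4.lim}, $(n_j/\theta_j)\na V_j\to(n^2/p)\na V$ in $L^1(\Omega_T)$. This
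identifies the weak limits of $J_j$, $S_j$, and $J_{{\rm tot},j}$. Since $s\le6$,
the convergence of $V_j$ gives
$V_jJ_{{\rm tot},j}\rightharpoonup VJ_{\rm tot}$ weakly in $L^1(\Omega_T)$. Finally,
$$
  \Big|R_j-\frac{n_j-p_j}{\tau}\Big|\le Cn_j\mathbf 1_{\{\theta_j<1/j\}}
  \le\frac Cj\frac{n_j}{\theta_j}\to0\quad\mbox{in }L^1(\Omega_T).
$$
We can therefore pass to the limit in the continuity equation and in \eqref{1.tot}.
\qed

\begin{remark}[What is left open]\rm
We do not prove uniqueness, and we do not exclude that $n$ vanishes on a set of
positive measure. In Theorems \ref{thm.ex} and \ref{thm.stat}, the energy density
vanishes on that set. The conclusion of Theorem \ref{thm.chen} is weaker in two
respects: we do not know whether $p=0$ on $\{n=0\}$, and we do not know whether
\eqref{1.tot} implies the second equation in \eqref{1.eq} at this level of
regularity.
\qed
\end{remark}


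\end{document}
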